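\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\newcommand{\uugd}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uuE}{\underline{\underline{E}}}
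\newcommand{\Gcd}{\mathrm{Gcd}}
\newcommand{\Fcd}{\mathfrak F\mathrm{cd}}
\newcommand{\HF}{\mathbf H\mathfrak F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Commensurators and classifying spaces of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a subgroup of $\GL_n(K)$, where $K$ is any field, acts with finite stabilizers on a contractible complex of dimension $d$, then it has classifying spaces with finite and with virtually cyclic stabilizers of dimension at most $2d+c(n)$. It is enough to assume that the Gorenstein cohomological dimension is at most $d$. This proves the conjectures of Kropholler--Mislin, Nucinkis and Bahlekeh--Dembegioti--Talelli for all linear groups, and it answers a question of Lafont for this class.
\end{abstract}

\maketitle

\section{Introduction}

Given a discrete group $G$ and a family of subgroups $\cF$, a model for $E_{\cF}G$ is a $G$-CW-complex whose stabilizers lie in $\cF$ and in which every member of $\cF$ has a contractible fixed point set. One writes $\uE G$ for the family of finite subgroups and $\uuE G$ for the family of virtually cyclic subgroups. These are the spaces that occur in the Baum--Connes and Farrell--Jones conjectures. We denote their least possible dimensions by $\ugd(G)$ and $\uugd(G)$.

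There are two basic problems about when these numbers are finite. The first is the conjecture of Kropholler and Mislin (see \cite{KM}, \cite{GN}): if $G$ acts with finite stabilizers on some finite dimensional contractible complex, then $\ugd(G)<\infty$. Nucinkis \cite{Nuc} and Bahlekeh, Dembegioti and Talelli \cite{BDT} proposed stronger forms. In these, the hypothesis is only that the $\mathfrak F$-cohomological dimension $\Fcd(G)$, respectively the Gorenstein cohomological dimension $\Gcd(G)$, is finite. The Kropholler--Mislin conjecture is known when chains of finite subgroups have bounded length (Kropholler, Mislin, \cite{KM}; L\"uck, \cite{Luck1}), for countable elementary amenable groups (Flores, Nucinkis, \cite{FN}), and for a class of groups built by extensions and graphs of groups (Gandini, Nucinkis, \cite{GN}).

The second problem is a question of Lafont \cite[46.4]{Laf}: can $\ugd(G)$ be finite while $\uugd(G)$ is infinite? Finite dimensional models for $\uuE G$ have been found for $\mathrm{CAT}(0)$-groups (L\"uck, \cite{Luck2}) and for countable elementary amenable groups of finite Hirsch length (Degrijse, Petrosyan, \cite{DP1}, \cite{DP2}). For linear groups, the closest earlier results cover finitely generated groups in positive characteristic (Degrijse, Petrosyan, \cite{DP3}), and discrete subgroups of $\GL_n(\mathbb R)$ and certain groups of integral characteristic (Degrijse, K\"ohl, Petrosyan, \cite{DKP}).

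We settle both problems for all linear groups. The groups need not be finitely generated, countable or virtually torsion-free, and there is no condition on the field or on the eigenvalues.

\begin{thma}
For every $n$ there is a constant $c(n)$ with the following property. Let $K$ be a field and let $\G$ be a subgroup of $\GL_n(K)$ with $\Gcd(\G)=d<\infty$. Then
\[ \max\{\ugd(\G),\uugd(\G)\}\leq 2d+c(n). \]
If $\G$ is countable or $K$ has characteristic zero, then the bound improves to $d+c(n)$.
\end{thma}

One always has $d\leq \ugd(\G)\leq\uugd(\G)+1$. So in the second case the three dimensions agree up to an error that depends only on $n$. The integral linear groups of \cite[Theorem C]{DP2} show that $c(n)$ cannot be chosen independently of $n$.

The proof starts from an idea of Degrijse and Petrosyan \cite{DP1}. They show that, in a locally finite-by-cyclic group, the commensurator of an infinite cyclic subgroup is a directed union of virtually cyclic groups. Such a group affects the push-out construction of L\"uck and Weiermann only through its cardinality, however large its finite subgroups are. In a linear group a commensurator is no longer a single directed union of this kind. We show that the relevant subgroups can still be collected into directed unions, and that these form a poset whose length is bounded in terms of $n$. We then build a model one layer at a time, by a method that was developed for finite subgroups in \cite{CK}, \cite{KM}, \cite{Luck1} and \cite{MP}. This requires a bound on projective dimensions over quotients of linear groups by abelian-by-locally finite subgroups, which we prove in Section \ref{sec:weyl}.

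The argument applies to free abelian subgroups of any rank, and gives

\begin{thmb}
For a linear group $\G$ over any field, the following are equivalent.
\begin{itemize}
\item[(a)] $\Gcd(\G)<\infty$.
\item[(b)] $\Fcd(\G)<\infty$.
\item[(c)] There is a finite dimensional contractible $\G$-CW-complex with finite stabilizers.
\item[(d)] There is a finite dimensional model for $\uE\G$.
\item[(e)] There is a finite dimensional model for $\uuE\G$.
\end{itemize}
If they hold, then $\G$ also has a finite dimensional classifying space for the family of finitely generated virtually abelian subgroups.
\end{thmb}

Linearity is essential to our proofs. We do not decide the Kropholler--Mislin conjecture or Lafont's question for arbitrary groups.

\section{Preliminaries}\label{sec:prelim}

A \emph{family} of subgroups of $G$ is a non-empty collection that is closed under conjugation and under passing to subgroups. We write $\gd_{\cF}(G)$ for the least dimension of a model for $E_{\cF}G$. For a subgroup $S$, we write $\cF\cap S$ for the set of members of $\cF$ contained in $S$. Restricting the action gives $\gd_{\cF\cap S}(S)\leq\gd_{\cF}(G)$. The join of models for two families is a model for their union.

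We use three results of L\"uck and Weiermann. For the first, let $\cH\subseteq\cF$ be families. Let $\sim$ be a conjugation invariant equivalence relation on $\cF\smallsetminus\cH$ such that $H\subseteq H'$ implies $H\sim H'$. Denote by $N[H]$ the stabilizer in $G$ of the class of $H$. Denote by $\cF[H]$ the family of subgroups of $N[H]$ that are equivalent to $H$ or lie in $\cH$.

\begin{theorem}[{L\"uck--Weiermann, \cite[\S 2, 5.1, 5.31]{LW}}]\label{th:LW}
Let $\cH\subseteq\cF$ be families of subgroups of $G$.
\begin{itemize}
\item[(i)] If $\gd_{\cH}(G)\leq k-1$ and $\gd_{\cF[H]}(N[H])\leq k$ for all $H\in\cF\smallsetminus\cH$, then $\gd_{\cF}(G)\leq k$.
\item[(ii)] If $\gd_{\cH\cap S}(S)\leq k$ for all $S\in\cF$, then $\gd_{\cH}(G)\leq\gd_{\cF}(G)+k$.
\item[(iii)] If $|G|\leq\aleph_m$ and $\cF$ consists of the subgroups of finitely generated subgroups of $G$, then $\gd_{\cF}(G)\leq m+1$.
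\end{itemize}
\end{theorem}

Every group that is not finitely generated is the union of a continuous well-ordered ascending chain of subgroups that are finitely generated or of smaller cardinality. The next standard lemma therefore allows induction on cardinality. Here $\pd_G$ is projective dimension over $\Z G$.

\begin{lemma}\label{lem:chain}
Let $G$ be the union of a continuous well-ordered ascending chain $(G_\alpha)$, and let $M$ be a $\Z G$-module.
\begin{itemize}
\item[(i)] If $\ugd(G_\alpha)\leq k$ for all $\alpha$, then $\ugd(G)\leq k+1$.
\item[(ii)] If $\pd_{G_\alpha}M\leq k$ for all $\alpha$, then $\pd_GM\leq k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose models $Y_\alpha$ for $\uE G_\alpha$ of dimension at most $k$. We construct models $X_\alpha$ of dimension at most $k+1$, starting with $X_0=Y_0$. Given $X_\alpha$, let $X_{\alpha+1}$ be the double mapping cylinder of cellular maps
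\[ G_{\alpha+1}\times_{G_\alpha}X_\alpha\longleftarrow G_{\alpha+1}\times_{G_\alpha}Y_\alpha\longrightarrow Y_{\alpha+1}, \]
where the left map is induced by a $G_\alpha$-homotopy equivalence. At a limit ordinal $\lambda$, let $X_\lambda$ be the union of the complexes $G_\lambda\times_{G_\alpha}X_\alpha$. A finite subgroup of $G_\lambda$ and a compact subset of $X_\lambda$ lie in some $G_\beta$ and $X_\beta$ with $\beta<\lambda$. Hence $X_\lambda$ is a model for $\uE G_\lambda$. This proves (i). The same construction with projective resolutions of $M$ proves (ii).
\end{proof}

The \emph{$\mathfrak F$-cohomological dimension} of Nucinkis \cite{Nuc} can be described as
\[ \Fcd(G)=\sup\{\,j \mid H^j(\Hom_G(C_*(\uE G),V))\neq0\text{ for some $\Z G$-module }V\}. \]
Taking $V$ coinduced shows that it does not increase on passing to subgroups. Taking $V$ rational shows that $\cd_\Q(G)\leq\Fcd(G)$. Clearly $\Fcd(G)\leq\ugd(G)$, and $\Fcd(G)=\cd(G)$ if $G$ is torsion-free.

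The \emph{Gorenstein cohomological dimension} $\Gcd(G)$ is the Gorenstein projective dimension of the trivial $\Z G$-module. We use it only through the first two parts of the next theorem.

\begin{theorem}\label{th:Gcd}
Let $G$ be a group.
\begin{itemize}
\item[(i)] \textup{(See \cite{BDT}.)} One has $\Gcd(H)\leq\Gcd(G)$ for every subgroup $H$. If there is a $d$-dimensional contractible $G$-CW-complex with finite stabilizers, then $\Gcd(G)\leq d$.
\item[(ii)] \textup{(St.~John-Green, \cite{SJG}.)} If $\Fcd(G)<\infty$, then $\Fcd(G)=\Gcd(G)$.
\item[(iii)] \textup{(Gedrich--Gruenberg, \cite{GG}.)} If every injective $\Z G$-module has projective dimension at most $k$, then every projective $\Z G$-module has injective dimension at most $k$.
\end{itemize}
\end{theorem}

Kropholler's class $\HF$ is the smallest class of groups that contains the finite groups and contains $G$ whenever there is a finite dimensional contractible $G$-CW-complex with stabilizers in the class. We need the following facts about linear groups. The first three can be found in \cite{Weh}.

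\begin{theorem}\label{th:linear}
Let $G$ be a subgroup of $\GL_n(K)$.
\begin{itemize}
\item[(i)] \textup{(Jordan, Schur.)} If $K$ has characteristic zero and $G$ is locally finite, then $G$ has an abelian normal subgroup of index at most $J(n)$, where $J$ is a non-decreasing function of $n$ alone.
\item[(ii)] \textup{(Chevalley.)} The quotient of $G$ by a Zariski closed normal subgroup is linear.
\item[(iii)] \textup{(Selberg.)} If $K$ has characteristic zero and $G$ is finitely generated, then $G$ is virtually torsion-free.
\item[(iv)] \textup{(Kropholler, \cite{Kro}.)} The class $\HF$ is closed under extensions and contains all countable linear groups and all countable abelian groups.
\item[(v)] \textup{(See \cite{DP3}.)} If $K$ has positive characteristic and $G$ is finitely generated, then $\ugd(G)<\infty$.
\end{itemize}
\end{theorem}

We also use four classical theorems by name.
\begin{itemize}
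\item[-] \emph{Schur:} if a group is locally finite modulo its center, then its derived subgroup is locally finite. Its torsion elements therefore form a locally finite subgroup, with torsion-free abelian quotient.
\item[-] \emph{Minkowski:} a locally finite subgroup of $\GL_r(\Q)$ has order at most $3^{r^2}$.
\item[-] \emph{Rim} \cite[VI.8]{Bro}: over a finite group, a $\Z$-free module is projective if it has finite projective dimension, and injective modules have projective dimension at most one.
\item[-] \emph{Floyd} \cite[Chapter III]{Bre}: if $F$ is a finite group and $X$ is a finite dimensional acyclic $F$-CW-complex, then $X/F$ is acyclic.
\end{itemize}

\begin{notation}
\begin{itemize}\item[]
\item[-] The field $K$ is algebraically closed from now on. This is no loss of generality.
\item[-] The family of locally finite subgroups of a group is denoted by $\cL$.
\item[-] A chain $S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k$ has length $k$.
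\item[-] The rank of an abelian group $A$ is $\dim_\Q(A\otimes\Q)$.
\item[-] We put $b(n)=\max\{n^2,\lceil\log_2J(n)\rceil\}$ and $\ell(n)=n^2+(n^2+1)b(n)$.
\end{itemize}
\end{notation}

\section{The structure of commensurators}\label{sec:comm}

Chains of finite subgroups can be arbitrarily long already in $\GL_1(K)$. In this section we obtain bounded chains by passing to suitable locally finite subgroups. We do this first in $\GL_n(K)$ and then in a quotient of each commensurator.

\begin{definition}
A \emph{frame of length at most $\ell$} for a group $G$ is a conjugation invariant set $\cC$ of locally finite subgroups such that
\begin{itemize}
\item[-] the intersection of two members of $\cC$ is in $\cC$;
\item[-] every locally finite subgroup of $G$ lies in a member of $\cC$;
\item[-] every chain in $\cC$ has length at most $\ell$.
\end{itemize}
\end{definition}

Every locally finite subgroup $L$ then lies in a smallest member of $\cC$, which we denote by $\widehat L$.

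We will use the following remark twice. Suppose that $\tau$ assigns a set to each member of $\cC$ and that $\tau(C\cap C')=\tau(C)\cap\tau(C')$. Then chains in the image of $\tau$ also have length at most $\ell$. Indeed, if $\tau(C_0)\subsetneq\dots\subsetneq\tau(C_k)$, then the groups $C_i\cap\dots\cap C_k$ form a chain of length $k$. In particular, intersecting a frame with a subgroup gives a frame for that subgroup.

\begin{lemma}\label{lem:frame}
The group $\GL_n(K)$, and hence each of its subgroups, has a frame of length at most $\ell(n)$.
\end{lemma}

\begin{proof}
We will find a conjugation invariant set $\mathcal M$ of locally finite subgroups with two properties. Every locally finite subgroup lies in a member of $\mathcal M$. And if $M_0,\dots,M_k\in\mathcal M$ are such that the groups $S_i=M_0\cap\dots\cap M_i$ decrease strictly, then $k\leq\ell(n)$. The finite intersections of members of $\mathcal M$ then form the required frame, because any chain of them can be refined to a chain of this form.

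To bound $k$, we will produce real numbers $a_i\geq0$ with $a_0\leq b(n)$ and $a_i\leq a_{i-1}+b(n)$ for all $i\geq1$, such that $a_i\leq a_{i-1}-1$ for all but at most $n^2$ values of $i$. This gives $k\leq n^2+(n^2+1)b(n)=\ell(n)$.

Suppose first that $K$ has characteristic zero. For a commutative unital subalgebra $A$ of $M_n(K)$, let $\mu(A)$ be its group of torsion units. Let $\mathcal M$ consist of the subgroups that contain some $\mu(A)$ with index at most $J(n)$. These are locally finite. If $L$ is locally finite, choose an abelian normal subgroup as in Theorem \ref{th:linear}(i) and let $A$ be its linear span. Then $L$ normalizes $\mu(A)$, and $L\mu(A)\in\mathcal M$.

Given $M_0,\dots,M_k$ with algebras $A_0,\dots,A_k$, put $B_i=A_0\cap\dots\cap A_i$ and $a_i=\log_2[S_i:\mu(B_i)]$. Since $\mu(B_i)=\mu(B_{i-1})\cap\mu(A_i)$, we have $a_i\leq a_{i-1}+\log_2J(n)$. If $B_i=B_{i-1}$, then $a_i\leq a_{i-1}-1$, because $S_i$ is a proper subgroup of $S_{i-1}$. The algebra $B_i$ can change at most $n^2$ times, as required.

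Now suppose that $K$ has characteristic $p$, and let $K_0\subseteq K$ be the algebraic closure of $\mathbb F_p$. For a decomposition of $n$ into block sizes, consider the ring of block upper triangular matrices whose diagonal blocks have entries in $K_0$. Let $R$ be a conjugate of such a ring, and let $U\subseteq R$ correspond to the matrices with zero diagonal blocks. Then $U$ is a $K$-subspace of $M_n(K)$ and $\dim_{K_0}R/U\leq n^2$. The group $R\cap\GL_n(K)$ is locally finite, since both $1+U$ and the quotient by it are. Let $\mathcal M$ consist of these groups.

Let $L$ be locally finite, and let $L'\subseteq\GL_s(K)$ be its image on a composition factor of $K^n$. By Burnside's theorem, $L'$ contains a basis of $M_s(K)$. The traces of elements of $L'$ lie in $K_0$ and the trace form is non-degenerate, so $L'$ lies in the $K_0$-span of this basis. That span is therefore a $K_0$-form of the algebra $M_s(K)$. As $K_0$ is algebraically closed, it is conjugate to $M_s(K_0)$. Hence $L$ lies in a member of $\mathcal M$.

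Given $M_0,\dots,M_k$ with data $(R_j,U_j)$, put $R_i'=R_0\cap\dots\cap R_i$, $U_i'=U_0\cap\dots\cap U_i$ and $a_i=\dim_{K_0}R_i'/U_i'$. The space $R_i'/U_i'$ embeds in $R_{i-1}'/U_{i-1}'\oplus R_i/U_i$, so $a_i\leq a_{i-1}+n^2$. The rings $R_i'$ decrease strictly, so $a_i\leq a_{i-1}-1$ whenever $U_i'=U_{i-1}'$. The $K$-subspace $U_i'$ can change at most $n^2$ times. This completes the proof.
\end{proof}

The next lemma describes the directed unions that will appear inside commensurators.

\begin{lemma}\label{lem:series}
Let $Z\subseteq S$ be normal subgroups of a group $N$. Suppose that $Z$ is abelian of finite rank and $S/Z$ is locally finite. Then there are subgroups $T\subseteq S_0\subseteq S$, normal in $N$, such that $Z\subseteq S_0$, the group $T$ is locally finite, $S_0/T$ is torsion-free abelian of finite rank, and $S/S_0$ is finite.
\end{lemma}

\begin{proof}
Let $S_0$ be the kernel of the action of $S$ on $Z\otimes\Q$. It has finite index by Minkowski's theorem. Let $Z_t$ be the torsion subgroup of $Z$. Then $Z/Z_t$ is central in $S_0/Z_t$, with locally finite quotient. By Schur's theorem, the torsion elements of $S_0$ form a locally finite subgroup $T$, and $S_0/T$ is torsion-free abelian. This quotient is torsion modulo the image of $Z$, so it has finite rank.
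\end{proof}

Let $\G\subseteq\GL_n(K)$, and let $H\cong\Z^r$ be a subgroup of $\G$ with $r\geq1$. Its commensurator is
\[ N=\{x\in\G\mid H\cap xHx^{-1}\text{ has finite index in $H$ and in }xHx^{-1}\}. \]
We denote by $\cG[H]$ the family of all subgroups $V$ of $N$ with $[V:V\cap H]<\infty$.

\begin{proposition}\label{prop:comm}
The commensurator $N$ has an abelian normal subgroup $Z$ of rank $r$ with the following properties.
\begin{itemize}
\item[(a)] Every member of $\cG[H]$ has finite image in $N/Z$. If a subgroup $S\subseteq N$ has locally finite image in $N/Z$, then $\cG[H]\cap S$ is the set of finitely generated subgroups of $S$.
\item[(b)] The group $N/Z$ has a frame of length at most $\ell(n^2)+2r^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Conjugation gives a homomorphism $\Delta\colon N\to\GL(H\otimes\Q)\cong\GL_r(\Q)$. Its kernel $N_0$ consists of the elements that centralize one of the subgroups $H_j=\{h^{j!}\mid h\in H\}$. The centralizers of the $H_j$ in $M_n(K)$ form an ascending sequence of subspaces, which must stabilize. So a single $H_j$ lies in the center $B$ of $N_0$. Define
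\[ Z=\{x\in B\mid x^k\in H\text{ for some }k\geq1\}. \]
This is an abelian group that contains $H_j$ and is torsion modulo $H_j$, so it has rank $r$. It is normal in $N$, because $B$ is normal and $N$ commensurates $H$.

A member $V$ of $\cG[H]$ is finitely generated. It has finite image in $N/Z$, since $V\cap H_j$ has finite index in $V$. Conversely, let $V$ be a finitely generated subgroup with finite image in $N/Z$. Then $V\cap Z$ is a finitely generated abelian group that is torsion modulo $V\cap H_j$. Hence $V\in\cG[H]$. This proves (a).

The group $N$ acts by conjugation on the linear span of $N_0$, which has dimension at most $n^2$. This gives a homomorphism $\rho\colon N\to\GL_{n^2}(K)$ with $N_0\cap\ker\rho=B$. Let $\mathcal D$ be a frame for $\GL_{n^2}(K)$ as in Lemma \ref{lem:frame}. For $D\in\mathcal D$, the group $(N_0\cap\rho^{-1}(D))/Z$ is locally finite modulo the central subgroup $B/Z$. By Schur's theorem, its torsion elements form a locally finite subgroup $\tau(D)$.

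The assignment $\tau$ preserves intersections and is compatible with conjugation by $N$. A locally finite subgroup of $N_0/Z$ has locally finite image under $\rho$, so it lies in some $\tau(D)$. Therefore $\cC_0=\tau(\mathcal D)$ is an $N$-invariant frame for $N_0/Z$ of length at most $\ell(n^2)$.

Let $\cC$ be the set of locally finite subgroups of $N/Z$ whose intersection with $N_0/Z$ belongs to $\cC_0$. It is closed under conjugation and intersection. Let $L\subseteq N/Z$ be locally finite, and let $C$ be the smallest member of $\cC_0$ containing $L\cap(N_0/Z)$. Then $L$ normalizes $C$, the group $LC$ is locally finite, and $LC\cap(N_0/Z)=C$. So $L\subseteq LC\in\cC$.

Finally, at each step of a chain in $\cC$, either the intersection with $N_0/Z$ grows or the image under $\Delta$ grows. The first happens at most $\ell(n^2)$ times. By Minkowski's theorem, the second happens at most $\log_2 3^{r^2}\leq2r^2$ times. This proves (b).
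\end{proof}

\section{Modules over Weyl groups}\label{sec:weyl}

To turn a frame into a classifying space, we need to control modules over the Weyl groups of its members. The following is a quantitative form of Talelli's type $\Phi$ \cite{Tal}.

\begin{definition}
A $\Z W$-module is \emph{admissible} if its restriction to every finite subgroup of $W$ is projective. In particular, it is $\Z$-free. We say that $W$ has \emph{property $\Phi_e$} if $\pd_WM\leq e$ for every admissible module $M$.
\end{definition}

Recall that if $\pd_WM=k$ is finite and $M\neq0$, then $\Ext^k_W(M,F)\neq0$ for some free $\Z W$-module $F$.

\begin{lemma}\label{lem:lf}
If $\Fcd(G)\leq d$ and $T$ is a locally finite normal subgroup of $G$, then $W=G/T$ has property $\Phi_d$.
\end{lemma}

\begin{proof}
Let $X$ be a model for $\uE G$. For a finite subgroup $E$ of $T$, the space $X$ is $E$-equivariantly contractible, so $X/E$ is contractible. The chain complex $C_*(X/T)$ is the directed colimit of the $C_*(X/E)$. It is therefore a resolution of $\Z$ by permutation $\Z W$-modules with finite stabilizers.

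If $M$ is admissible, it follows that $C_*(X/T)\otimes M$ is a projective resolution of $M$. For any $\Z W$-module $V$ we have
\[ \Hom_W(C_*(X/T)\otimes M,V)\cong\Hom_G(C_*(X),\Hom(M,V)), \]
and the right hand side has no cohomology above degree $d$.
\end{proof}

For an abelian normal subgroup we first obtain a bound only when the projective dimension is already known to be finite.

\begin{lemma}\label{lem:ab}
Let $G$ have property $\Phi_d$, let $A$ be a torsion-free abelian normal subgroup of finite rank, and let $W=G/A$. If $M$ is an admissible $\Z W$-module with $\pd_WM<\infty$, then $\pd_WM\leq d+1$.
\end{lemma}

\begin{proof}
Finite subgroups of $G$ embed in $W$. So $M$ is admissible over $G$, and $\pd_GM\leq d$.

Let $\Bbbk$ be a prime field. We have $H_q(A;\Bbbk)=\Lambda^q(A\otimes\Bbbk)$, which we abbreviate to $\Lambda^q$. For a $\Bbbk W$-module $V$, the Lyndon--Hochschild--Serre spectral sequence with coefficients in $\Hom(M,V)$ reads
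\[ E_2^{i,q}=\Ext^i_W(M,\Hom_{\Bbbk}(\Lambda^q,V))\Longrightarrow\Ext^{i+q}_G(M,V). \]
Put $s=\dim_{\Bbbk}(A\otimes\Bbbk)$, which is finite. Then $\Lambda^s$ is one-dimensional and $\Lambda^q=0$ for $q>s$.

Suppose that $\Ext^t_W(M,V_0)\neq0$ for some $\Bbbk W$-module $V_0$. Since $\pd_WM$ is finite, we may take $t$ maximal over all such $V_0$. For $V=V_0\otimes_{\Bbbk}\Lambda^s$, the corner term $E_2^{t,s}=\Ext^t_W(M,V_0)$ survives. Hence $t+s\leq d$. We have shown that
\begin{equation}\label{eq:field}
\Ext^j_W(M,V)=0\quad\text{for $j>d$, if $V$ is a vector space over a prime field.}
\end{equation}

Now let $F$ be a free $\Z W$-module, and let $F^\wedge=\varprojlim F/i!F$. Each $F/i!F$ has a finite filtration whose quotients are vector spaces over prime fields. So $\Ext^j_W(M,F/i!F)=0$ for $j>d$. The exact sequence
\[ 0\to F^\wedge\to\prod_iF/i!F\to\prod_iF/i!F\to0 \]
gives $\Ext^j_W(M,F^\wedge)=0$ for $j>d+1$. The module $F$ embeds in $F^\wedge$, and $F^\wedge/F$ is a $\Q$-vector space. Applying \eqref{eq:field} once more, we get $\Ext^j_W(M,F)=0$ for $j>d+1$. Thus $\pd_WM\leq d+1$.
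\end{proof}

The finiteness assumption can be removed by induction over Kropholler's hierarchy, as in \cite{CoK} and \cite{Pet}.

\begin{lemma}\label{lem:hier}
Let $Z\subseteq S$ be normal subgroups of a linear group $N$, with $Z$ abelian and $S/Z$ locally finite. Let $M$ be an admissible module over $W=N/S$. Suppose that for every subgroup $U$ of $W$, either $\pd_UM\leq e$ or $\pd_UM=\infty$. Then $\pd_WM\leq e$.
\end{lemma}

\begin{proof}
Define a class $\mathbf A$ in the same way as $\HF$, with acyclic complexes in place of contractible ones. It contains $\HF$. We claim that it is closed under quotients by locally finite normal subgroups. Let $T$ be such a subgroup of a group $G$, and let $X$ be a finite dimensional acyclic $G$-CW-complex. By Floyd's theorem and a directed colimit, $X/T$ is acyclic. Its stabilizers are the groups $G_\sigma/(G_\sigma\cap T)$. The claim follows by transfinite induction.

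The Zariski closure $\overline Z$ of $Z$ in $N$ is abelian and normal, and $N/\overline Z$ is linear. By Theorem \ref{th:linear}(iv), every finitely generated subgroup of $N/Z$ lies in $\HF$. Hence every finitely generated subgroup of $W$ lies in $\mathbf A$.

We now show that $\pd_UM\leq e$ for all subgroups $U$ of $W$. This is clear if $U$ is finite. Suppose that $X$ is a finite dimensional acyclic $U$-CW-complex and that the bound holds for its stabilizers. Then $C_*(X)\otimes M$ is a finite resolution of $M$ by modules of projective dimension at most $e$. So $\pd_UM$ is finite, and hence at most $e$. By transfinite induction, the bound holds for all subgroups in $\mathbf A$, and so for all finitely generated subgroups. For a general subgroup, induction on cardinality and Lemma \ref{lem:chain}(ii) show that $\pd_UM$ is finite, and hence again at most $e$.
\end{proof}

\begin{proposition}\label{prop:weyl}
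Let $N$ be a linear group with $\Fcd(N)\leq d$. Let $Z\subseteq S$ be normal subgroups, with $Z$ abelian of finite rank and $S/Z$ locally finite. Then $N/S$ has property $\Phi_{d+2}$.
\end{proposition}

\begin{proof}
Take $T\subseteq S_0\subseteq S$ as in Lemma \ref{lem:series}. We first claim that $N'/S_0$ has property $\Phi_{d+1}$ whenever $S_0\subseteq N'\subseteq N$.

Let $M$ be an admissible module over $N'/S_0$, and let $U=N''/S_0$ be a subgroup with $\pd_UM<\infty$. The group $N''/T$ has property $\Phi_d$ by Lemma \ref{lem:lf}. Lemma \ref{lem:ab}, applied with $A=S_0/T$, gives $\pd_UM\leq d+1$. The claim now follows from Lemma \ref{lem:hier}.

Next, let $M$ be an admissible module over $N/S$, and let $U=N'/S$ be a subgroup with $\pd_UM<\infty$. Put $U_0=N'/S_0$ and $Q=S/S_0$, so that $Q$ is finite and $U=U_0/Q$. By Rim's theorem, the first syzygy of an injective $\Z U_0$-module is admissible. So injective $\Z U_0$-modules have projective dimension at most $d+2$. By Theorem \ref{th:Gcd}(iii), every free $\Z U_0$-module $F_0$ has injective dimension at most $d+2$.

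Since $H^q(Q;F_0)=0$ for $q>0$, we have
\[ \Ext^j_U(M,F_0^Q)\cong\Ext^j_{U_0}(M,F_0)=0\quad\text{for }j>d+2. \]
Every free $\Z U$-module has the form $F_0^Q$. Hence $\pd_UM\leq d+2$, and Lemma \ref{lem:hier} finishes the proof.
\end{proof}

\section{Proofs of Theorems A and B}

We begin by constructing a classifying space from a frame.

\begin{proposition}\label{prop:model}
Let $\cC$ be a frame of length at most $\ell$ for a group $G$. Suppose that $N_G(S)/S$ has property $\Phi_e$ for every $S\in\cC$. Then $\gd_{\cL}(G)\leq e+\ell+3$.
\end{proposition}

\begin{proof}
Define the \emph{depth} of $S\in\cC$ to be the greatest length of a chain in $\cC$ with smallest term $S$. We construct $G$-CW-complexes
\[ \emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_\ell \]
of dimension at most $e+\ell+3$ with two properties. The stabilizers of $X_t$ are members of $\cC$ of depth at most $t$. And $X_t^S$ is contractible for every $S\in\cC$ of depth at most $t$. The first property implies that $X_t^L=X_t^{\widehat L}$ for every locally finite subgroup $L$. So $X_\ell$ will be a model for $E_{\cL}G$.

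Suppose that $X=X_{t-1}$ has been constructed, and let $S$ have depth $t$. Put $W=N_G(S)/S$ and $Y=X^S$. Let $\mathcal P$ be the poset of members of $\cC$ that strictly contain $S$. The $G$-stabilizer of each cell of $Y$ lies in $\mathcal P$, and $X^{S'}$ is contractible for all $S'\in\mathcal P$.

It follows that $S'\mapsto C_*(X^{S'})$ is a free resolution of the constant contravariant functor $\Z$ on $\mathcal P$, with one generator for each cell of $Y$. Its colimit is $C_*(Y)$. So $Y$ has the homology of the order complex of $\mathcal P$, and $H_j(Y)=0$ for $j\geq\ell$.

Let $F$ be a non-trivial finite subgroup of $W$. Its preimage $L$ in $G$ is locally finite and $\widehat L\in\mathcal P$, so $Y^F=X^{\widehat L}$ is contractible. Let $Y_F$ be the union of the sets $Y^{F'}$ over the non-trivial subgroups $F'$ of $F$. All intersections of these sets are contractible, so $Y_F$ is contractible.

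Attach free $W$-cells of dimension at most $\ell+2$ to $Y$ so as to obtain an $(\ell+1)$-connected complex $Y'$. Its reduced homology is concentrated in degree $\ell+2$. The module $M=H_{\ell+2}(Y')$ embeds in $C_{\ell+2}(Y',Y)$, so it is $\Z$-free. For $F$ as above, $C_*(Y',Y_F)$ is a bounded complex of free $\Z F$-modules whose only homology is $M$. Hence $\pd_FM<\infty$. By Rim's theorem $M$ is admissible, and therefore $\pd_WM\leq e$.

By the Hurewicz theorem, we can kill $M$ with free $W$-cells of dimension $\ell+3$. This replaces $M$ by a first syzygy, one degree higher. After $e$ such steps, the reduced homology is a projective module in degree $e+\ell+2$. We make it free by the Eilenberg swindle, attaching free $W$-cells of that dimension along constant maps. We then kill a basis with free $W$-cells of dimension $e+\ell+3$. The result is a contractible $W$-complex $Y^+$ containing $Y$.

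Do this for one $S$ in each conjugacy class of depth $t$, and glue the complexes $G\times_{N_G(S)}Y^+$ to $X$ along $G\times_{N_G(S)}Y$. Call the result $X_t$. The new cells have stabilizers of depth $t$. Such a stabilizer contains no other member of $\cC$ of depth at most $t$. So $X_t^S=Y^+$, and the fixed sets of members of smaller depth are unchanged. This completes the induction.
\end{proof}

The remaining cost of a locally finite stabilizer depends only on its cardinality, which we bound next.

\begin{lemma}\label{lem:card}
Let $L$ be a locally finite subgroup of $\GL_n(K)$. If $K$ has characteristic zero, then $L$ is countable. In any characteristic, if $\cd_\Q(L)\leq d$, then $|L|\leq\aleph_d$.
\end{lemma}

\begin{proof}
In characteristic zero, $L$ has an abelian subgroup of finite index. This subgroup is conjugate to a group of diagonal matrices whose entries are roots of unity, so it is countable.

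In characteristic $p$, the proof of Lemma \ref{lem:frame} shows that $L$ has a unipotent normal subgroup with countable quotient. That subgroup has a finite series with elementary abelian factors. So if $|L|>\aleph_d$, then $L$ has an elementary abelian subquotient $E$ of cardinality $\aleph_{d+1}$. Rational cohomological dimension does not increase on passing to subgroups or to quotients by locally finite normal subgroups. Hence $\cd_\Q(E)\leq d$. But an abelian torsion group of cardinality $\aleph_j$ has rational cohomological dimension $j+1$ (see \cite{DKLT}), which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:bounds}
Let $\G\subseteq\GL_n(K)$ satisfy $\Fcd(\G)\leq d$. Put $m=0$ if $\G$ is countable or $K$ has characteristic zero, and put $m=d$ otherwise.
\begin{itemize}
\item[(a)] We have $\ugd(\G)\leq d+m+\ell(n)+4$.
\item[(b)] If $N$ is the commensurator in $\G$ of a subgroup $H\cong\Z^r$ with $r\geq1$, then
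\[ \gd_{\cG[H]}(N)\leq d+m+\ell(n^2)+2r^2+6. \]
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:card}, every locally finite subgroup of $\G$ has cardinality at most $\aleph_m$.

Take a frame for $\G$ as in Lemma \ref{lem:frame}. By Lemma \ref{lem:lf}, the Weyl groups of its members have property $\Phi_d$. Proposition \ref{prop:model} gives $\gd_{\cL}(\G)\leq d+\ell(n)+3$. Now (a) follows from parts (ii) and (iii) of Theorem \ref{th:LW}.

For (b), take $Z$ and a frame for $N/Z$ as in Proposition \ref{prop:comm}. The Weyl group of a member $S/Z$ is $N_N(S)/S$, and it has property $\Phi_{d+2}$ by Proposition \ref{prop:weyl}. Hence
\[ \gd_{\cL}(N/Z)\leq d+\ell(n^2)+2r^2+5. \]

Let $\cF$ be the family of subgroups of $N$ with locally finite image in $N/Z$. A model for $E_{\cL}(N/Z)$ is also a model for $E_{\cF}N$, and $\cG[H]\subseteq\cF$. Let $S\in\cF$. By Lemma \ref{lem:series}, the group $SZ$ has a locally finite normal subgroup with countable quotient, so $|S|\leq\aleph_m$. Proposition \ref{prop:comm}(a) and Theorem \ref{th:LW}(iii) give $\gd_{\cG[H]\cap S}(S)\leq m+1$. An application of Theorem \ref{th:LW}(ii) proves (b).
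\end{proof}

\begin{proof}[Proof of Theorem A]
We first show that $\ugd(G)<\infty$ for every subgroup $G$ of $\G$. By Theorem \ref{th:Gcd}, any subgroup of $\G$ with finite $\mathfrak F$-cohomological dimension has $\mathfrak F$-cohomological dimension at most $d$.

Suppose that $G$ is finitely generated. In positive characteristic, we apply Theorem \ref{th:linear}(v). In characteristic zero, $G$ has a torsion-free subgroup $G'$ of finite index. Every subgroup of $G'$ has cohomological dimension either infinite or at most $d$. Lemma \ref{lem:hier}, with $N=G'$, $S=Z=1$ and $M=\Z$, gives $\cd(G')\leq d$. Then $\ugd(G)\leq[G:G']\,\ugd(G')<\infty$ by \cite[2.4]{Luck1}.

For general $G$ we use induction on cardinality. Write $G$ as the union of a continuous chain of subgroups $G_\alpha$ with $\ugd(G_\alpha)<\infty$. Then $\Fcd(G_\alpha)\leq d$, so Proposition \ref{prop:bounds}(a) gives the uniform bound $\ugd(G_\alpha)\leq2d+\ell(n)+4$. By Lemma \ref{lem:chain}(i), $\ugd(G)$ is finite.

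In particular $\Fcd(\G)=d$, and Proposition \ref{prop:bounds} applies to $\G$. Put
\[ c(n)=\ell(n^2)+8. \]
Part (a) of that proposition gives $\ugd(\G)\leq d+m+c(n)-1$.

We now apply Theorem \ref{th:LW}(i) to the families of finite and of virtually cyclic subgroups, with commensurability as the equivalence relation. Every class contains an infinite cyclic group $H$. The group $N[H]$ is its commensurator, and $\cF[H]=\cG[H]$. By Proposition \ref{prop:bounds}(b) with $r=1$, we have $\gd_{\cF[H]}(N[H])\leq d+m+c(n)$. We conclude that
\[ \uugd(\G)\leq d+m+c(n). \]
Since $m=0$ in the countable and characteristic zero cases, and $m=d$ otherwise, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem A shows that (a) implies (e). A virtually cyclic group has a point or a line as a classifying space for proper actions, so (e) implies (d) by Theorem \ref{th:LW}(ii). Clearly (d) implies (b) and (c), and each of these implies (a) by Theorem \ref{th:Gcd}.

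Assume now that these conditions hold. Let $\G\subseteq\GL_n(K)$ and $d=\Fcd(\G)$. Let $\cA_r$ be the family of subgroups that are virtually $\Z^j$ for some $j\leq r$. A free abelian subgroup of $\G$ has rank at most $d$, so $\cA_d$ is the family of all finitely generated virtually abelian subgroups. We show by induction that $\gd_{\cA_r}(\G)$ is finite. The case $r=0$ is (d).

For $r\geq1$, we apply Theorem \ref{th:LW}(i) to $\cA_{r-1}\subseteq\cA_r$, again with commensurability as the equivalence relation. Every class contains a group $H\cong\Z^r$. If $N$ is its commensurator, then
\[ \cA_r[H]=\cG[H]\cup(\cA_{r-1}\cap N). \]
Taking the join of models for these two families and using Proposition \ref{prop:bounds}(b), we obtain
\[ \gd_{\cA_r[H]}(N)\leq\gd_{\cA_{r-1}}(\G)+2d+\ell(n^2)+2r^2+7. \]
This bound does not depend on $H$, so it also bounds $\gd_{\cA_r}(\G)$.
\end{proof}

\end{document}
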